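\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tC}{\widetilde C}

\title{A short construction of the Liouville path integral\\ on even-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
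Cercl\'e proved that the regularized Liouville path integral on an even-dimensional sphere converges, and that its limit is non-trivial exactly within the Seiberg bounds. His proof rests on several theorems about Gaussian Multiplicative Chaos.

We give a short proof that assumes none of them. One application of H\"older's inequality bounds the singular integrals and a moment of order greater than one. The convergence of the chaos then follows from a commutation identity, its negative moments from a convexity inequality of Chen, which we also prove, and the vanishing at the Seiberg bound from scaling. The whole subcritical range is treated at once.
\end{abstract}

\section{Introduction}

\subsection{Liouville theory beyond dimension two}

Polyakov~\cite{Pol81} proposed to sum over the metrics of a surface by means of a path integral weighted by the Liouville action. David, Kupiainen, Rhodes and Vargas~\cite{DKRV16} made this rigorous on the Riemann sphere, using Kahane's Gaussian Multiplicative Chaos~\cite{K85} (GMC). In higher even dimensions, the Laplacian and the Gauss curvature are replaced by the operator of Graham, Jenne, Mason and Sparling~\cite{GJMS} and by the $\mathcal Q$-curvature. The resulting field theory was described by Levy and Oz~\cite{LO18} and constructed on $\Sd$ by Cercl\'e~\cite{Cer19}. Other manifolds are considered in~\cite{DHKS}.

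The main theorem of that construction, \cite[Theorem 3.9]{Cer19}, states that the regularized path integral with vertex operators has a limit. It identifies the limit and determines when it vanishes. The proof is a Gaussian change of measure followed by an appeal to three facts about GMC.
\begin{itemize}
\item \emph{The regularized chaos converges.} The shortest proofs we know, due to Berestycki~\cite{Ber17} and Lacoin~\cite{Lac}, remove the points where the field is too large and estimate a truncated second moment. Shamov~\cite{Sha16} derives convergence from uniform integrability, which he obtains from Kahane's comparison inequality.
\item \emph{Its negative moments are bounded uniformly in the regularization}; see~\cite{RoV10,GHSS}. Liu and Xie~\cite{LX26} recently deduced negative moments of GMC from positive ones, through a convexity theorem of Chen~\cite{Chen}.
\item \emph{It integrates a power singularity if and only if the exponent is below a threshold.} The usual proofs rely on the multifractal spectrum, on Kahane's inequality and, at the threshold, on the Brownian motion formed by circle averages; see~\cite{DKRV16,RV16,CW24}.
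\end{itemize}

\subsection{The path integral and the method of proof}

The object to be defined is formally $\int F(X)\prod_i e^{d\alpha_iX(x_i)}e^{-\mathcal A(X)}DX$, where
\begin{equation}\label{action}
\mathcal A(X)=\frac{d}{4\gamma_d}\int_{\Sd}\big(X\cP_0X+2Q(d-1)!\,X\big)\dd\lambda_0+\mu\int_{\Sd}e^{dbX}\dd\lambda_0 .
\end{equation}
Here $b\in(0,1)$, $Q=b+1/b$ and $\mu>0$; the geometric notation is recalled in Section~\ref{sec:classical}. We prove Cercl\'e's theorem (Theorem~\ref{main}) together with the three facts above, and we quote no result on GMC. There is a single moment computation, Lemma~\ref{singular}. It shows that subcritical singularities are integrable and that the regularized masses $S_\eps$ are bounded in $L^t$ for some $t>1$. The rest consists of three short arguments.
\begin{itemize}
\item Averaging over spheres of radius $\eps$ induces a contraction $\Gamma_\eps$ on $L^t$, and $\Gamma_\eps S_\delta=\Gamma_\delta S_\eps$. So any weak limit point $S$ of the $S_\delta$ satisfies $S_\eps=\Gamma_\eps S$, which forces strong convergence.
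\item Chen's inequality turns the same $L^t$ bound into a bound on every negative moment.
\item The spherical averages at $k$ widely separated scales are almost independent. This shows that a critical singularity is integrable with probability at most $2^{-k}$, for every $k$.
\end{itemize}
Thus we need no truncation of the field, no comparison with an auxiliary field or cascade, and no martingale or radial decomposition.

Several ingredients are borrowed. The reduction to a negative moment is that of~\cite{DKRV16,Cer19}. Weighting the probability by the mass goes back to Kahane and Peyri\`ere~\cite{KP76}, and factoring the spherical average out of the mass of a ball is familiar from~\cite{DS11}. The operators $\Gamma_\eps$ are second quantizations in the sense of~\cite{Nel73,Jan97}. The treatment of negative moments follows~\cite{Chen,LX26}. We are not aware of an earlier use of the commutation identity to prove convergence of GMC; the closest result is Shamov's approximation theorem, which is more general and has a much longer proof.

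For completeness we also reprove the classical counterpart of the theorem (Theorem~\ref{classical}). That proof is independent of the rest and uses a standard method.

\section{The classical theory on the sphere}\label{sec:classical}

\subsection{The conformal operator and its Green's kernel}

Let $d\geq2$ be even, let $\lambda_0$ be the round volume on $\Sd$, and set $\gamma_d=\frac12(d-1)!\,|\Sd|$. The sphere has $\mathcal Q$-curvature $(d-1)!$, and its critical GJMS operator is
\[
\cP_0=\prod_{k=0}^{d/2-1}\big(-\Delta+k(d-1-k)\big).
\]
Let $v=\lambda_0/|\Sd|$, and let $e_0=1,e_1,\dots$ be an orthonormal basis of $L^2(v)$ made of spherical harmonics of increasing degree. The eigenvalues of $\cP_0$ satisfy $\ell_0=0$ and $\ell_j\asymp j$ for $j\geq1$. The Sobolev spaces $H^{\pm d/2}$ have squared norms $\sum_j(1+\ell_j)^{\pm1}\langle\cdot,e_j\rangle^2$. We use the classical formula for the fundamental solution, in terms of the chordal distance:
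\begin{equation}\label{fundamental}
\cP_0\ln\frac1{|\cdot-y|}=\gamma_d\Big(\delta_y-\frac1{|\Sd|}\Big),\qquad y\in\Sd .
\end{equation}

Stereographic projection identifies $\Sd$ with $\R^d\cup\{\infty\}$, with conformal factor $\hat g(x)=4(1+|x|^2)^{-2}$. Then $v=\hat g^{d/2}\dd x/|\Sd|$, and the chordal distance is $\hat g(x)^{1/4}\hat g(y)^{1/4}|x-y|$. Write $K(x)=\ln(1/|x|)$ and $U=K*v$. By rotation invariance, the mean of the logarithm of the chordal distance to $x$ does not depend on $x$. Hence $U-\frac14\ln\hat g$ is constant, and in particular $U$ is Lipschitz on $\R^d$. The Green's kernel with zero mean is
\begin{equation}\label{green}
G(x,y)=K(x-y)-U(x)-U(y)+\int U\dd v
=\ln\frac1{|x-y|}-\frac14\ln\big(\hat g(x)\hat g(y)\big)+C_{\hat g}.
\end{equation}

\subsection{Uniformization with conical singularities}

A conformal metric on the sphere can have constant negative $\mathcal Q$-curvature only if it has singularities. The following statement is \cite[Theorem 2.10]{Cer19}; it is proved in Appendix~\ref{app:classical}.

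\begin{theorem}\label{classical}
Let $\Lambda>0$, let $x_1,\dots,x_N\in\Sd$ be distinct, and suppose that $\chi_k<\frac12$ for all $k$ and $\sum_k\chi_k>1$. There is a unique $h\in H^{d/2}$ such that $\phi=h-2\sum_k\chi_k\ln|\cdot-x_k|$ has $e^{d\phi}\in L^1$ and solves weakly
\[
\cP_0\phi+(d-1)!+2\gamma_d\Lambda e^{d\phi}=2\gamma_d\sum_k\chi_k\delta_{x_k}.
\]
The function $\phi$ is smooth away from the points $x_k$.
\end{theorem}

\section{The quantum theory: construction of the path integral}

In this section we work in $\R^d$. All balls are closed and have positive radius, and all regularization radii lie in $(0,1]$. We set
\[
\kappa=2db^2,\qquad \zeta=dbQ=d+\frac\kappa2 .
\]
The assumption $b<1$ is equivalent to $\kappa<\zeta$. For a centered Gaussian variable $\xi$ we write $\cE(\xi)=e^{\xi-\E[\xi^2]/2}$. Three general facts on Gaussian variables are collected in Appendix~\ref{app:gauss}.

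\subsection{Probabilistic background}

\subsubsection{The field and its spherical averages}

Let $X$ be the centered Gaussian field with covariance $\frac2dG$. Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$ about the origin. We test $X$ against linear combinations of the measures $\sigma_{r_1}*\dots*\sigma_{r_n}*\delta_x$ with $n\geq 1$ and of the measures $fv$ with $f$ bounded. All the logarithmic integrals involved converge absolutely. We have $X(v)=0$ and, when $\nu$ has total mass zero,
\begin{equation}\label{energy}
\E[X(\nu)^2]=\frac2d\iint K(x-y)\,\nu(\dd x)\nu(\dd y)=c_d\int|\hat\nu(k)|^2\frac{\dd k}{|k|^d}.
\end{equation}
The second equality follows from $K(z)=\int_0^\infty(e^{-\tau|z|^2}-e^{-\tau})\frac{\dd\tau}{2\tau}$.

Let $\cH$ be the closure in $L^2(\PP)$ of these variables $X(\nu)$. Since $|\hat\sigma_\eps|\leq1$ and $\hat\sigma_\eps\to1$ pointwise, \eqref{energy} shows that
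\[
T_\eps X(\nu)=X(\sigma_\eps*\nu)\qquad(\nu\text{ of mass zero})
\]
defines contractions $T_\eps$ of $\cH$ which converge strongly to the identity as $\eps\to0$.

The regularized field is $X_\eps(x)=X(\sigma_\eps*\delta_x)$, taken in a measurable version. Its mean $m_\eps=\int X_\eps\dd v=X(\sigma_\eps*v-v)$ satisfies
\[
\E[m_\eps^2]=\frac2d\int(\sigma_\eps*\sigma_\eps*U-2\sigma_\eps*U+U)\,\dd v=O(\eps).
\]
It is convenient to subtract this mean and to work with
\[
\tX_\eps(x)=X_\eps(x)-m_\eps=X\big(\sigma_\eps*(\delta_x-v)\big).
\]
For $j\geq1$ we have $\langle\tX_\eps,e_j\rangle=T_\eps X(e_jv)$, and $\E[X(e_jv)^2]=O(1/\ell_j)$ by~\eqref{fundamental}. Dominated convergence in the series defining the norm gives
\begin{equation}\label{fieldconv}
\E\|\tX_\eps-X\|_{H^{-d/2}}^2\longrightarrow0 .
\end{equation}

Write $\E[\tX_\eps(x)\tX_r(y)]=\frac2dG_{\eps,r}(x,y)$ and $G_\eps=G_{\eps,\eps}$.

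\begin{lemma}\label{cov}
The kernel $G_\eps$ is continuous, and $G_\eps(x,y)\to G(x,y)$ for $x\neq y$. Uniformly in $x,y\in\R^d$ and $\eps\leq r\leq1$,
\begin{align}
G_{\eps,r}(x,y)&=\ln\frac{(1+|x|)(1+|y|)}{|x-y|+r}+O(1),\label{offdiag}\\
G_\eps(x,x)&=\ln\frac1\eps-\frac12\ln\hat g(x)+\tC+O(\eps),\label{diag}
\end{align}
where $\tC=C_{\hat g}+(\sigma_1*\sigma_1*K)(0)$.
\end{lemma}

\begin{proof}
By~\eqref{energy}, $G_{\eps,r}$ is given by the first expression in~\eqref{green}, with $K$ and $U$ convolved with $\sigma_\eps*\sigma_r$. As $U$ is Lipschitz, this changes $U$ by $O(r)$. The function $\sigma_1*K$ is continuous and equals $K+o(1)$ at infinity. By scaling, $(\sigma_r*K)(z)=-\ln(|z|+r)+O(1)$. Moving $z$ by $\eps\leq r$ changes $|z|+r$ by a factor at most $2$, which gives~\eqref{offdiag}. Finally $(\sigma_\eps*\sigma_\eps*K)(0)=\ln\frac1\eps+(\sigma_1*\sigma_1*K)(0)$, which gives~\eqref{diag}.
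\end{proof}

\subsubsection{Moments of the regularized chaos}

The exponential term of the action is regularized by the measure
\[
M_\eps(\dd x)=\eps^{db^2}e^{db(X_\eps(x)+\frac Q2\ln\hat g(x))}\dd x .
\]
Put $Y_\eps=db\tX_\eps$, whose covariance is $\kappa G_\eps$, and introduce the normalized measure
\[
S_\eps(\dd x)=\cE\big(Y_\eps(x)\big)\,v(\dd x),\qquad S_\eps(f)=\int f\,\dd S_\eps .
\]
It has expectation $v$. By~\eqref{diag},
\begin{equation}\label{MS}
M_\eps=e^{db\,m_\eps}\,w_\eps\,S_\eps ,
\end{equation}
where the deterministic functions $w_\eps=w_0e^{O(\eps)}$ converge uniformly to $w_0=|\Sd|e^{\kappa\tC/2}$.

The next lemma is the only moment estimate that we have to compute.

\begin{lemma}\label{singular}
Let $B$ be a ball and $0\leq a<\zeta$. For all sufficiently small $p>0$,
\[
\sup_{x\in B,\ \eps\leq1}\E\Big[\Big(\int\frac{S_\eps(\dd y)}{(|y-x|+\eps)^a}\Big)^p\Big]<\infty .
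\]
\end{lemma}

\begin{proof}
Let $\eps\leq r\leq1$ and $\xi=Y_r(x)$. By~\eqref{offdiag}, both $\E[\xi^2]$ and $\E[\xi Y_\eps(y)]$ equal $\kappa\ln\frac1r+O(1)$ when $y\in B(x,r)$. Therefore
\[
\E\big[e^{-\xi}S_\eps(B(x,r))\big]=\int_{B(x,r)}e^{\frac12\E[\xi^2]-\E[\xi Y_\eps(y)]}\,v(\dd y)\leq Cr^{\zeta}.
\]
For $0<p<1$, H\"older's inequality gives
\[
\E\big[S_\eps(B(x,r))^p\big]\leq\E\big[e^{-\xi}S_\eps(B(x,r))\big]^p\,\E\big[e^{\frac{p}{1-p}\xi}\big]^{1-p}\leq Cr^{p\left(\zeta-\frac{\kappa p}{2(1-p)}\right)} .
\]
Take $p$ so small that $\eta=\zeta-a-\frac{\kappa p}{2(1-p)}>0$. We have
\[
(|y-x|+\eps)^{-a}\leq1+2^a\sum_{n\geq0,\ 2^{-n}\geq\eps}2^{na}\,\mathbf 1_{B(x,2^{-n})}(y).
\]
Since $z\mapsto z^p$ is subadditive, the expectation in the statement is at most $1+C\sum_n2^{-np\eta}$.
\end{proof}

\begin{prop}\label{moments}
Let $B$ be a ball. There is $t\in(1,2)$ such that $\sup_\eps\E[S_\eps(B)^t]<\infty$. Moreover $\sup_\eps\E[S_\eps(B)^{-q}]<\infty$ for every $q>0$.
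\end{prop}

\begin{proof}
By the Cameron--Martin formula~\eqref{CM},
\[
\E\big[S_\eps(B)^{1+p}\big]=\int_B\E\big[\cE(Y_\eps(x))S_\eps(B)^p\big]v(\dd x)
=\int_B\E\Big[\Big(\int_Be^{\kappa G_\eps(x,y)}S_\eps(\dd y)\Big)^p\Big]v(\dd x).
\]
For small $p$ this is bounded, by~\eqref{offdiag} and Lemma~\ref{singular} with $a=\kappa<\zeta$. Set $t=1+p$.

The map $x\mapsto\cE(Y_\eps(x))$ is continuous with values in $L^2(\PP)$. So $S_\eps(B)$ is the $L^2$ limit of its Riemann sums, which have mean $v(B)$. Apply Lemma~\ref{chen} to these sums and use Fatou's lemma. With $\theta=\frac{t-1}{t+q}$, we obtain
\[
\E\big[S_\eps(B)^{-q}\big]\leq\Big(\|S_\eps(B)\|_t^{1-\theta}\big/v(B)\Big)^{q/\theta}.\qedhere
\]
\end{proof}

\subsubsection{Convergence of the chaos}

We now show that the bound in $L^t$ is enough for convergence.

\begin{prop}\label{gmc}
The measures $S_\eps$ converge weakly, in probability, to a finite random measure $S$. It has expectation $v$, and $S(B)>0$ almost surely for every ball $B$. If $f_\eps\to f$ in $L^1(v)$, then $S_\eps(f_\eps)\to S(f)$ in $L^1(\PP)$. In particular $M_\eps\to M:=w_0S$ in probability.
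\end{prop}

\begin{proof}
First let $f$ be bounded and supported in a ball, and take $t$ from Proposition~\ref{moments}. Let $\cL^t$ be the closed linear span of $\{\cE(\xi):\xi\in\cH\}$ in $L^t(\PP)$. This space is reflexive, and the $S_\eps(f)$ form a bounded family in it. Lemma~\ref{second} provides contractions $\Gamma_\eps$ of $\cL^t$ such that $\Gamma_\eps\cE(\xi)=\cE(T_\eps\xi)$, and they converge strongly to the identity. The variable
\[
T_\eps Y_\delta(x)=db\,X\big(\sigma_\eps*\sigma_\delta*(\delta_x-v)\big)
\]
is symmetric in the two radii. Integrating $\cE(T_\eps Y_\delta(x))$ against $fv$, we get
\begin{equation}\label{commute}
\Gamma_\eps S_\delta(f)=\Gamma_\delta S_\eps(f).
\end{equation}
Fix a sequence $\delta\to0$ along which $S_\delta(f)$ converges weakly in $\cL^t$, say to $\Sigma$. The left side of~\eqref{commute} tends weakly to $\Gamma_\eps\Sigma$, and the right side tends to $S_\eps(f)$. Hence $S_\eps(f)=\Gamma_\eps\Sigma$ for every $\eps$, and this converges to $\Sigma$ in $L^t$.

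What remains is routine. Since $\E|S_\eps(f)|\leq\|f\|_{L^1(v)}$, convergence in $L^1(\PP)$ extends to every $f\in L^1(v)$, and to $f_\eps\to f$. Any sequence $\eps\to0$ has a subsequence along which $S_\eps(f)$ converges almost surely for all $f$ in a countable dense subset of $C(\Sd)$. Along it, $S_\eps$ converges weakly to a measure $S$, which does not depend on the subsequence. This measure has expectation $v$. So it does not charge $\infty$, and the identity $\lim S_\eps(f)=\int f\dd S$ extends from $C(\Sd)$ to $L^1(v)$. Fatou's lemma and Proposition~\ref{moments} give $\E[S(B)^{-1}]<\infty$. The last assertion follows from~\eqref{MS}.
\end{proof}

\subsubsection{The mass of small balls}

The last property we need shows that the exponent $\zeta$ in Lemma~\ref{singular} is sharp.

\begin{lemma}\label{small}
For every $x\in\R^d$, almost surely $\limsup_{r\to0}r^{-\zeta}S(B(x,r))=\infty$.
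\end{lemma}

\begin{proof}
By Proposition~\ref{gmc}, the variable
\[
R_r=r^{-\zeta}e^{-dbX_r(x)}\int_{B(x,r)}\hat g^{-\zeta/2}\,\dd M
\]
takes values in $(0,\infty)$ and is the limit in probability, as $\eps\to0$, of
\[
\int_{B(0,1)}(\eps/r)^{\kappa/2}\,e^{db(X_\eps(x+rz)-X_r(x))}\,\dd z .
\]
The exponent involves only measures of mass zero, on which~\eqref{energy} is invariant under dilations about $x$. So the law of this integral depends only on $\eps/r$, and the law of $R_r$ does not depend on $r$. It follows that
\[
\ln\big(r^{-\zeta}S(B(x,r))\big)=Y_r(x)+D_r ,
\]
where the family $D_r=\ln R_r+db\,m_r+O(1)$ is tight.

Fix $k$ and let $r_j=\exp(-n^j)$ for $1\leq j\leq k$. By~\eqref{offdiag}, $\E[Y_{r_i}(x)Y_{r_j}(x)]=\kappa n^{\min(i,j)}+O(1)$. Hence, as $n\to\infty$, the vector
\[
\Big((\kappa n^j)^{-1/2}\ln\big(r_j^{-\zeta}S(B(x,r_j))\big)\Big)_{1\leq j\leq k}
\]
converges in law to a standard Gaussian vector. For any $L,r_0>0$, the probability that $r^{-\zeta}S(B(x,r))\leq L$ for all $r\leq r_0$ is therefore at most $2^{-k}$. Since $k$ is arbitrary, this probability is zero.
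\end{proof}

\subsection{The path integral}

\subsubsection{Regularization}

The quadratic part of~\eqref{action} is represented by the law of $X+c$, where $c$ is distributed according to Lebesgue measure. The linear part is $dQ$ times the $v$-mean of the field. This leads to the definition used in~\cite{Cer19}.

\begin{defi}
Let $x_1,\dots,x_N\in\R^d$ be distinct and let $\alpha_1,\dots,\alpha_N\in\R$. For $F$ bounded and continuous on $H^{-d/2}$, and with $\phi_{\eps,c}=X_\eps+\frac Q2\ln\hat g+c$, set
\[
\Pi_\eps(F)=\int_\R\E\Big[F(\phi_{\eps,c})\prod_{i=1}^N\eps^{d\alpha_i^2}e^{d\alpha_i\phi_{\eps,c}(x_i)}\,
\exp\Big(-dQ(m_\eps+c)-\mu e^{dbc}M_\eps(\R^d)\Big)\Big]\dd c .
\]
\end{defi}

To describe the limit, put $\Delta_\alpha=d\alpha(Q-\alpha)$ and
\begin{gather*}
s=\sum_i\alpha_i-Q,\qquad H=2\sum_i\alpha_iG(\cdot,x_i),\qquad Z=\int e^{dbH}\dd M\in(0,\infty],\\
A=\exp\Big(d\sum_{i\neq j}\alpha_i\alpha_jG(x_i,x_j)+d\tC\sum_i\alpha_i^2\Big)\prod_i\hat g(x_i)^{\Delta_{\alpha_i}/2}.
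\end{gather*}

\subsubsection{Convergence and the Seiberg bounds}

\begin{theorem}\label{main}
Assume that $s>0$. For every bounded continuous function $F$ on $H^{-d/2}$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\Pi_\eps(F)=A\int_\R e^{dsc}\,\E\Big[F\Big(X+H+\frac Q2\ln\hat g+c\Big)e^{-\mu e^{dbc}Z}\Big]\dd c ,
\end{equation}
and this limit is finite.
\begin{itemize}
\item If $\alpha_i<Q/2$ for all $i$, then $Z<\infty$ almost surely. The limit is positive for every $F>0$, in particular for $F=1$.
\item If $\alpha_i\geq Q/2$ for some $i$, then $Z=\infty$ almost surely. The limit is zero for every $F$.
\end{itemize}
\end{theorem}

\begin{rmk}
This is \cite[Theorem 3.9]{Cer19}, with two points made explicit. Non-vanishing has to be understood for positive $F$. Also, we keep the constant $e^{d\tC\sum_i\alpha_i^2}$, which appears in the computation preceding that theorem but is dropped from its final formula.
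\end{rmk}

\begin{proof}
By linearity we may assume that $F\geq0$.

\medskip\noindent\emph{Step 1: change of measure.}
By~\eqref{MS}, the integrand in $\Pi_\eps(F)$ is a function of $\tX_\eps$ and $c+m_\eps$. By Tonelli's theorem we may take $c+m_\eps$ as the new variable $c$. Next apply~\eqref{CM} with $\xi=d\sum_i\alpha_i\tX_\eps(x_i)$. This shifts $\tX_\eps$ by $H_\eps=2\sum_i\alpha_iG_\eps(\cdot,x_i)$ and gives
\begin{equation}\label{reduced}
\Pi_\eps(F)=A_\eps\,\E\big[\Theta(\Phi_\eps,Z_\eps)\big],\qquad
\Theta(\phi,z)=\int_\R e^{dsc}F(\phi+c)\,e^{-\mu e^{dbc}z}\,\dd c .
\end{equation}
Here
\begin{gather*}
\Phi_\eps=\tX_\eps+H_\eps+\frac Q2\ln\hat g,\qquad Z_\eps=S_\eps(u_\eps),\qquad u_\eps=w_\eps e^{dbH_\eps},\\
A_\eps=\exp\Big(d\sum_{i,j}\alpha_i\alpha_jG_\eps(x_i,x_j)\Big)\prod_i\eps^{d\alpha_i^2}\hat g(x_i)^{d\alpha_iQ/2}.
\end{gather*}
Lemma~\ref{cov} gives $A_\eps\to A$ and, by dominated convergence, $H_\eps\to H$ in $L^2(v)$. Together with~\eqref{fieldconv}, this shows that $\Phi_\eps\to\Phi:=X+H+\frac Q2\ln\hat g$ in probability in $H^{-d/2}$.

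\medskip\noindent\emph{Step 2: $Z_\eps\to Z$ in probability in $(0,\infty]$.}
Put $a_i=2db\alpha_i$, so that $\alpha_i<Q/2$ if and only if $a_i<\zeta$. Choose disjoint balls $B_i$ centered at the points $x_i$. By~\eqref{offdiag}, uniformly in $\eps$,
\begin{equation}\label{weight}
u_\eps(y)\asymp(|y-x_i|+\eps)^{-a_i}\ \text{ on }B_i,\qquad u_\eps\asymp1\ \text{ outside }\bigcup_iB_i .
\end{equation}
Away from the points $x_i$ we have $u_\eps\to u=w_0e^{dbH}$, and $Z=S(u)$. Proposition~\ref{gmc} and monotone convergence give
\begin{equation}\label{truncate}
S_\eps(u_\eps\wedge L)\xrightarrow[\eps\to0]{}S(u\wedge L)\ \text{ in }L^1(\PP),\qquad S(u\wedge L)\uparrow Z\ \text{ as }L\to\infty .
\end{equation}

Suppose that $a_i\geq\zeta$ for some $i$. Then $Z\geq C^{-1}r^{-\zeta}S(B(x_i,r))$ for all small $r$, so $Z=\infty$ by Lemma~\ref{small}. Since $Z_\eps\geq S_\eps(u_\eps\wedge L)$, \eqref{truncate} shows that $Z_\eps\to\infty$ in probability.

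Suppose instead that $a_i<\zeta$ for all $i$, and choose $\beta>1$ with $\beta a_i<\zeta$ for all $i$. By~\eqref{weight} and Lemma~\ref{singular}, both $\E[Z_\eps^p]$ and $\E[S_\eps(u_\eps^\beta)^p]$ are bounded for some $p\in(0,1)$. The first bound and~\eqref{truncate} give $\E[Z^p]<\infty$. As $u_\eps-u_\eps\wedge L\leq L^{1-\beta}u_\eps^\beta$, the second gives
\[
\sup_\eps\E\big[(Z_\eps-S_\eps(u_\eps\wedge L))^p\big]\leq CL^{-p(\beta-1)} .
\]
Combined with~\eqref{truncate}, this proves that $Z_\eps\to Z$ in probability.

\medskip\noindent\emph{Step 3: passage to the limit.}
Since $s>0$, the substitution $y=\mu e^{dbc}z$ shows that $\Theta(\phi,z)\leq Cz^{-s/b}$. By dominated convergence, $\Theta$ is continuous on $H^{-d/2}\times(0,\infty]$, with value $0$ at $z=\infty$. Hence $\Theta(\Phi_\eps,Z_\eps)\to\Theta(\Phi,Z)$ in probability.

Let $B$ be a ball disjoint from the $B_i$. Then $Z_\eps\geq C^{-1}S_\eps(B)$ by~\eqref{weight}. Proposition~\ref{moments} with $q=2s/b$ shows that $\Theta(\Phi_\eps,Z_\eps)$ is bounded in $L^2(\PP)$. So the expectation in~\eqref{reduced} converges to the finite number $\E[\Theta(\Phi,Z)]$, which is~\eqref{limit}. Finally, for $F>0$ we have $\Theta(\Phi,Z)>0$ exactly when $Z<\infty$.
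\end{proof}

\section{Perspectives}

\subsection{Other regularizations}

The identity~\eqref{commute} also compares different regularizations. Let $\rho_\eps$ be the rescalings of a bounded, compactly supported probability density. Convolution with $\rho_\eps$ defines contractions $T'_\eps$ of $\cH$, which commute with the $T_\delta$ and tend strongly to the identity. For $f$ bounded with compact support, the argument of Proposition~\ref{gmc} shows that the corresponding normalized mass equals $\Gamma(T'_\eps)S(f)$. It therefore converges to the same limit $S(f)$, and no new estimate is needed.

\subsection{Other manifolds}

The contraction property of $T_\eps$ comes from the translation invariance of~\eqref{energy}. It is thus tied to the conformal flatness of the sphere, and we make no claim for the more general manifolds of~\cite{DHKS}. There, the natural candidates for commuting contractions are the spectral multipliers of the GJMS operator.

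\appendix
\section{Auxiliary results and proofs}

\subsection{Three facts on Gaussian variables}\label{app:gauss}

The first is the Cameron--Martin formula~\cite[Chapter 14]{Jan97}. If $\xi$ and a field $Y$ are jointly centered Gaussian and $\Psi\geq0$ is measurable, then
\begin{equation}\label{CM}
\E\big[\cE(\xi)\Psi(Y)\big]=\E\big[\Psi\big(Y+\E[\xi Y(\cdot)]\big)\big].
\end{equation}

The second is the existence of the second quantization of a contraction~\cite{Nel73}, \cite[Chapter 4]{Jan97}. Recall that $\cL^t$ is the closed linear span of $\{\cE(\xi):\xi\in\cH\}$ in $L^t(\PP)$.

\begin{lemma}\label{second}
Let $1\leq t\leq2$. For every linear contraction $T$ of $\cH$, there is a linear contraction $\Gamma(T)$ of $\cL^t$ such that $\Gamma(T)\cE(\xi)=\cE(T\xi)$. If contractions $T_\eps$ converge strongly to the identity, so do the $\Gamma(T_\eps)$.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n\in\cH$. The covariance matrix of $(\xi_j)$ minus that of $(T\xi_j)$ is positive semidefinite. Let $(\eta_j)$ be a centered Gaussian vector with this difference as its covariance, independent of $\cH$. Then $(T\xi_j+\eta_j)$ has the law of $(\xi_j)$, and the conditional expectation of $\cE(T\xi_j+\eta_j)$ given $\cH$ is $\cE(T\xi_j)$. By Jensen's inequality,
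\[
\Big\|\sum_jc_j\cE(T\xi_j)\Big\|_t\leq\Big\|\sum_jc_j\cE(\xi_j)\Big\|_t\qquad\text{for all }c_j\in\R .
\]
This defines $\Gamma(T)$. The map $\xi\mapsto\cE(\xi)$ is continuous in $L^2$, so strong convergence holds on the exponentials, and hence on $\cL^t$.
\end{proof}

The third is a case of Chen's theorem~\cite[Theorem 1]{Chen}. The proof below is an adaptation of his, and goes through the formula of Bou\'e and Dupuis~\cite{BD98}. For $\Sigma>0$ and $\lambda\neq0$, write $\|\Sigma\|_\lambda=\E[\Sigma^\lambda]^{1/\lambda}$.

\begin{lemma}\label{chen}
Let $\Sigma=\sum_{j=1}^nc_je^{\xi_j}$, where $c_j>0$ and $(\xi_j)$ is a centered Gaussian vector. For $q>0$, $t>1$ and $\theta=\frac{t-1}{t+q}$,
\[
\|\Sigma\|_1\leq\|\Sigma\|_{-q}^{\theta}\,\|\Sigma\|_t^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Write $\ln\Sigma=f(W_1)$, where $W$ is a Brownian motion in $\R^n$ and $f(z)=\ln\sum_jc_je^{y_j\cdot z}$ for suitable vectors $y_j$. The function $f$ is convex, with bounded first and second derivatives. For $\lambda\neq0$ and a bounded progressive process $u$, set
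\[
J(\lambda,u)=\E\Big[f\Big(W_1+\lambda\int_0^1u_\tau\,\dd\tau\Big)-\frac\lambda2\int_0^1|u_\tau|^2\dd\tau\Big].
\]
The function $V(\tau,z)=\lambda^{-1}\ln\E[e^{\lambda f(z+W_{1-\tau})}]$ also has bounded first and second derivatives in $z$. It solves $\partial_\tau V+\frac12\Delta V+\frac\lambda2|\nabla V|^2=0$. It\^o's formula along $z_\tau=W_\tau+\lambda\int_0^\tau u$ gives
\[
J(\lambda,u)=\ln\|\Sigma\|_\lambda-\frac\lambda2\,\E\int_0^1|u_\tau-\nabla V(\tau,z_\tau)|^2\dd\tau .
\]
So $J(t,\cdot)\leq\ln\|\Sigma\|_t$. Moreover, solving $\dd z_\tau=\dd W_\tau+\lambda\nabla V(\tau,z_\tau)\dd\tau$ produces, for each $\lambda\neq0$, a process for which the last term vanishes. Let $u$ and $u'$ be these processes for $\lambda=1$ and $\lambda=-q$, and put $u''=(u+\theta qu')/(1+\theta q)$. Since $(1-\theta)t=1+\theta q$,
\[
u=\theta(-qu')+(1-\theta)\,tu''\qquad\text{and}\qquad(1-\theta)t\,|u''|^2\leq|u|^2+\theta q\,|u'|^2 .
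\]
These two relations and the convexity of $f$ give $J(1,u)\leq\theta J(-q,u')+(1-\theta)J(t,u'')$, and the claim follows.
\end{proof}

\subsection{Proof of the classical theorem}\label{app:classical}

We use the direct method, as is customary for negative curvature~\cite{Berger,T91}. No Moser--Trudinger inequality is needed.

\begin{proof}[Proof of Theorem~\ref{classical}]
Set $\omega=2\gamma_d\Lambda\prod_k|\cdot-x_k|^{-2d\chi_k}$ and $c_0=(d-1)!\,(\sum_k\chi_k-1)>0$. Since $\chi_k<\frac12$, we have $\omega\in L^p$ for some $p>1$. By~\eqref{fundamental}, the equation reads
\begin{equation}\label{heq}
\cP_0h+\omega e^{dh}=c_0 .
\end{equation}

\emph{Existence.} Consider the functional
\[
I(h)=\int\Big(\frac12h\cP_0h-c_0h+\frac1d\omega e^{dh}\Big)\dd v\in(-\infty,+\infty]
\]
on $H^{d/2}$, and write $\bar h=\int h\,\dd v$. As $\ln\omega$ is integrable, Jensen's inequality gives
\[
I(h)\geq\frac12\int h\cP_0h\,\dd v+C^{-1}e^{d\bar h}-c_0\bar h .
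\]
So $I$ is bounded below and minimizing sequences are bounded in $H^{d/2}$. A subsequence converges weakly and almost everywhere, and its limit $h$ is a minimizer by Fatou's lemma. In particular $\omega e^{dh}\in L^1$. Differentiating $I$ in smooth directions gives~\eqref{heq}.

\emph{Regularity.} Let $h$ be any weak solution with $\omega e^{dh}\in L^1$. By~\eqref{fundamental},
\[
h(x)=\text{const}+\frac1{\gamma_d}\int\ln|x-y|\,\omega(y)e^{dh(y)}\,\lambda_0(\dd y).
\]
Since $|x-y|\leq2$, the function $h$ is bounded above. Thus $\omega e^{dh}\in L^p$, and the same formula shows that $h$ is bounded. Elliptic regularity then makes $h$ smooth away from the points $x_k$.

\emph{Uniqueness.} The space $H^{d/2}$ embeds in $L^{p/(p-1)}$. So for two solutions $h_1$ and $h_2$ we may test~\eqref{heq} against $h_1-h_2$, which gives
\[
\int(h_1-h_2)\cP_0(h_1-h_2)\,\dd v+\int\omega\,(e^{dh_1}-e^{dh_2})(h_1-h_2)\,\dd v=0 .
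\]
Both terms are non-negative, and the second vanishes only if $h_1=h_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber17} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22 (2017), no.~27.

\bibitem{Berger} M.~S. Berger. Riemannian structures of prescribed Gaussian curvature for compact 2-manifolds. \emph{J. Differential Geom.} 5 (1971).

\bibitem{BD98} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998).

\bibitem{Cer19} B.~Cercl\'e. Liouville Conformal Field Theory on even-dimensional spheres. arXiv:1912.09219.

\bibitem{CW24} S.~Chatterjee and E.~Witten. Liouville theory: an introduction to rigorous approaches. arXiv:2404.02001.

\bibitem{Chen} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.

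\bibitem{DKRV16} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas. Liouville quantum gravity on the Riemann sphere. \emph{Comm. Math. Phys.} 342 (2016).

\bibitem{DHKS} L.~Dello Schiavo, R.~Herry, E.~Kopfer and K.-T. Sturm. Conformally invariant random fields, quantum Liouville measures, and random Paneitz operators on Riemannian manifolds of even dimension. arXiv:2105.13925.

\bibitem{DS11} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011).

\bibitem{GHSS} C.~Garban, N.~Holden, A.~Sep\'ulveda and X.~Sun. Negative moments for Gaussian multiplicative chaos on fractal sets. \emph{Electron. Commun. Probab.} 23 (2018), no.~100.

\bibitem{GJMS} C.~R. Graham, R.~Jenne, L.~J. Mason and G.~A.~J. Sparling. Conformally invariant powers of the Laplacian, I: Existence. \emph{J. London Math. Soc.} 46 (1992).

\bibitem{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

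\bibitem{K85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985).

\bibitem{KP76} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22 (1976).

\bibitem{Lac} H.~Lacoin. A universality result for subcritical complex Gaussian multiplicative chaos. arXiv:2003.14024.

\bibitem{LO18} T.~Levy and Y.~Oz. Liouville conformal field theories in higher dimensions. arXiv:1804.02283.

\bibitem{LX26} Z.~Liu and Z.~Xie. Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC. arXiv:2609.12820.

\bibitem{Nel73} E.~Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973).

\bibitem{Pol81} A.~M. Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103 (1981).

\bibitem{RV16} R.~Rhodes and V.~Vargas. Lecture notes on Gaussian multiplicative chaos and Liouville quantum gravity. arXiv:1602.07323.

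\bibitem{RoV10} R.~Robert and V.~Vargas. Gaussian multiplicative chaos revisited. \emph{Ann. Probab.} 38 (2010).

\bibitem{Sha16} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270 (2016).

\bibitem{T91} M.~Troyanov. Prescribing curvature on compact surfaces with conical singularities. \emph{Trans. Amer. Math. Soc.} 324 (1991).

\end{thebibliography}

\end{document}
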